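\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{a4wide}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\arsinh}{arsinh}
\DeclareMathOperator{\artanh}{artanh}

\title{Random Marked Hemispheres and the Classical Cost of a Qubit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\bf Abstract.}
We prove that the classical simulation of many qubits, each followed by a projective measurement, requires exactly $2-1/(2\ln2)=1.2786\ldots$ bits of one-way communication per qubit. This answers a question of Montina, Pfaffhauser and Wolf. We also find the exact rate for every depolarizing qubit channel, for the singlet state, and for two-outcome quantum correlators in arbitrary dimension. With general measurements, a qubit is strictly more expensive. The optimal noiseless simulation is a marked Gaussian excursion set, and the lower bounds rest on the absolute monotonicity of a function of the correlation.

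\bigskip
{\bf Classification.} Primary: 81P45, 60D05; secondary: 60G60, 94A17, 26A48

\section{Introduction}
A pure state of a qubit is described by a unit vector $a\in\RR^3$, and a projective measurement by a unit vector $b\in\RR^3$. The outcome is a random sign with mean $\ip ab$. Suppose that Alice knows $a$, that Bob knows $b$, and that they share randomness. The number of classical bits which Alice must send so that Bob can produce the outcome is a basic measure of the power of a qubit. It is usually counted in one of two ways.

The first way treats a single qubit. Cerf, Gisin and Massar \cite{CGM} needed $2.19$ bits on average, and Toner and Bacon \cite{TB} two bits in the worst case. Renner, Tavakoli and Quintino \cite{RTQ} showed that the worst-case cost is exactly two bits, and that general measurements (POVMs) do not raise it. See \cite{SK,GSV,CSB} for recent work on related costs and on systems of higher dimension.

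The second way, which is Shannon's, asks for the rate per qubit when many qubits are simulated together. Montina \cite{M12} derived the upper bound $\log_2(4/\sqrt{\mathrm e})=1.2786\ldots$ from the hidden variable model of Kochen and Specker \cite{KS}. Montina, Pfaffhauser and Wolf \cite{MPW} reduced the rate to a minimax problem, studied coplanar vectors, and left open whether Montina's value is the true rate. Duality for this problem was developed in \cite{MW14}. The best lower bound known to us is $1.238$, which Hansen, Montina and Wolf \cite{HMW} computed numerically from finitely many measurements. We establish the following facts.

1. The rate is exactly $\log_2(4/\sqrt{\mathrm e})$. It has a closed form for every level of depolarizing noise and for spheres of every dimension.

2. The rate needed to simulate projective measurements on singlets, called the nonlocal capacity in \cite{MW16}, is $\log_2(2/\sqrt{\mathrm e})=0.2786\ldots$. For two-outcome correlators of arbitrary finite-dimensional states, the supremum of the rates is $0.4093\ldots$.

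3. In contrast to the worst-case cost, the rate of a qubit increases strictly if one three-outcome measurement is allowed in addition.

4. For independent uniform settings, Hall's model of the singlet \cite{H10} has the least possible mutual information between the settings and the hidden variable.

\bigskip

One step of our approach parallels the work of Ballani, Kabluchko and Schlather \cite{BKS} on random marked sets. They mark the excursion set of a Gaussian field by the values of the field and write its characteristics as functions of the correlation $\rho$. They obtain positive definiteness in all dimensions at once by showing that such a function has only nonnegative Taylor coefficients. We observe that the Kochen--Specker model is a marked excursion set of this kind, and, like them, we examine Taylor coefficients, here those of the Lagrange multiplier of the communication problem, which is also a function of $\rho$. Once its coefficients are known to be nonnegative, the rearrangement inequality of Baernstein and Taylor \cite{BT} controls all of Bob's strategies simultaneously. That inequality has served for other converse theorems in information theory, for instance in \cite{WBO}.

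\bigskip

Section \ref{sec:models} translates protocols into random fields on the sphere. Section \ref{sec:am} contains the results on absolute monotonicity. The rates are stated in Section \ref{sec:rates}. Section \ref{sec:further} deals with general measurements and with Hall's model. All proofs are deferred to Section \ref{sec:proofs}.

\section{Protocols and random marked sets}\label{sec:models}
Let $d\geq2$, let $S$ be the unit sphere in $\RR^d$, and let $\sigma$ be the uniform probability measure on $S$. For fixed $x\in S$, denote by $\nu$ the law of $\ip ax$ under $\sigma$, and put
\begin{equation}\label{eq:moments}
m_p=\int|t|^p\,\nu(\dd t)=\frac{\Gamma(\frac{p+1}2)\,\Gamma(\frac d2)}{\sqrt\pi\,\Gamma(\frac{d+p}2)},\qquad p\geq0.
\end{equation}
For $d=3$ the measure $\nu$ is uniform on $[-1,1]$. Double integrals are taken with respect to $\sigma(\dd a)\,\sigma(\dd b)$. We write $t_+=\max\{t,0\}$ and set $\sgn0=1$. Entropy and mutual information are defined with natural logarithms.

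\begin{definition}\label{def:protocol}
In a \emph{protocol for $n$ copies}, Alice and Bob share a random variable $R$ with values in a standard Borel space, independent of their inputs. Alice receives $a_1,\ldots,a_n\in S$ and sends a binary word $M$ from a prefix-free set, which may depend on $R$. Bob receives $b_1,\ldots,b_n\in S$ and outputs signs $\beta_1,\ldots,\beta_n$. Both may use private randomness, and all rules are Borel measurable. The \emph{cost} is the supremum over the inputs of the expected length of $M$.

The protocol is \emph{exact with visibility} $v\in[0,1]$ if, for all inputs, the $\beta_i$ are independent and $\EE\beta_i=v\ip{a_i}{b_i}$. If $\ell_n$ is the infimum of the costs of such protocols, the \emph{rate} is $C_d(v)=\liminf_{n\to\infty}\ell_n/n$.
\end{definition}

Thus $C_3(1)$ is the rate of a noiseless qubit, and $C_3(v)$ is that of the depolarizing channel $a\mapsto va$. After the message has arrived, Bob possesses two functions on $S$ for each copy: the posterior density of Alice's input, and his own mean response. This suggests the next notion.

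\begin{definition}
A \emph{model} is a pair $(Z,G)$ of jointly measurable random fields on $S$ with $Z\geq0$, $\int Z\,\dd\sigma=1$ and $|G|\leq1$. Its \emph{two-point function} and its \emph{entropy} are
\[
\kappa(a,b)=\EE[Z(a)G(b)],\qquad \Ent(Z)=\EE\int Z\ln Z\,\dd\sigma .
\]
The model has \emph{visibility} $v$ if $\kappa(a,b)=v\ip ab$ for almost all $(a,b)$.
\end{definition}

\begin{example}\label{ex:KS}
Let $Y$ be the centred Gaussian field on $S$ with covariance $\ip ab$. It is a random linear form, so its excursion set $\Xi=\{Y\geq0\}$ is a hemisphere with a uniformly distributed pole $X$. Mark $\Xi$ by the values of $Y$, normalized to have integral one, and let $G=2\cdot\mathbf1_\Xi-1$. Then
\[
Z(a)=q_\infty(\ip aX),\qquad G(b)=\sgn\ip bX,\qquad\text{where } q_\infty(t)=2t_+/m_1 .
\]
This model has visibility $1$, because the odd part of $q_\infty$ is $t/m_1$ and
\begin{equation}\label{eq:linear}
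\int\ip ax\sgn\ip bx\,\sigma(\dd x)=m_1\ip ab .
\end{equation}
For $d=3$ it is the Kochen--Specker model. In fact, \cite[Lemma 1]{BKS} at threshold zero says that $\EE[Y(a)\mathbf1_\Xi(a)\mathbf1_\Xi(b)]$ is proportional to $(1+\ip ab)/2$, which is Born's rule.
\end{example}

\begin{example}\label{ex:noisy}
For $s\in[0,\infty)$ define
\[
N(s)=\int\sqrt{1+s^2t^2}\,\nu(\dd t),\qquad
q_s(t)=\frac{\sqrt{1+s^2t^2}+st}{N(s)}=\frac{\mathrm e^{\arsinh(st)}}{N(s)},\qquad
v(s)=\frac{m_1s}{N(s)} .
\]
If $q_\infty$ is replaced by $q_s$ in Example \ref{ex:KS}, then (\ref{eq:linear}) shows that the visibility becomes $v(s)$. Discrete planar densities of this type occur in \cite{MPW}. As $s\to\infty$, the quotient $N(s)/s$ decreases strictly to $m_1$. Hence $q_s\to q_\infty$ uniformly, and with $v(\infty)=1$ the map $s\mapsto v(s)$ is an increasing homeomorphism from $[0,\infty]$ onto $[0,1]$. We can therefore define a continuous function $I_d$ on $[0,1]$ by
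\begin{equation}\label{eq:I}
I_d(v(s))=\int q_s\ln q_s\,\dd\nu,\qquad s\in[0,\infty].
\end{equation}
\end{example}

The following link between protocols and models is known in substance. Part (a) is the converse argument of \cite{MPW}, and part (b) is a case of the reverse Shannon theorem \cite{BSST,HJMR}. Since our inputs are continuous, we include the short proofs.

\begin{proposition}\label{prop:link}
{\rm(a)} Suppose that a protocol for $n$ copies has finite cost $\ell$, and that $|\EE\beta_i-v\ip{a_i}{b_i}|\leq\varepsilon$ for all $i$ and all inputs. Then there is a model with $\Ent(Z)\leq(\ell/n)\ln2$ and $|\kappa(a,b)-v\ip ab|\leq\varepsilon$ almost everywhere.

{\rm(b)} Let $q$ be a bounded probability density with respect to $\nu$. At a cost of at most $n\int q\log_2q\,\dd\nu+o(n)$, Alice and Bob can agree on independent points $X_1,\ldots,X_n\in S$ such that $X_i$ has the $\sigma$-density $q(\ip{a_i}{\cdot})$.
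\end{proposition}

\section{Two absolutely monotone functions}\label{sec:am}
We call an odd function $K$ on $[-1,1]$ \emph{absolutely monotone} if $K(\rho)=\sum_{k\geq0}c_k\rho^{2k+1}$ with $c_k\geq0$ and $\sum_kc_k<\infty$. Its \emph{hemispherical transform} $\HH K$ is defined by
\[
\HH K(\ip ax)=\int K(\ip ab)\sgn\ip bx\,\sigma(\dd b),\qquad a,x\in S.
\]

\begin{lemma}\label{lem:transform}
If $K(\rho)=\sum_kc_k\rho^{2k+1}$ is absolutely monotone, then
\[
\HH K(t)=\sum_{k\geq0}c_k\,(2k+1)\,m_{2k+1}\binom{2k}k4^{-k}\int_0^t(1-y^2)^k\,\dd y,\qquad t\in[-1,1].
\]
In particular, $\HH K$ is odd, and it is nonnegative on $[0,1]$.
\end{lemma}

For an integrable function $z\geq0$ on $S$, let $z^*$ be the nondecreasing function on $(-1,1)$ whose law under $\nu$ is the law of $z$ under $\sigma$. The next lemma is a consequence of the Baernstein--Taylor inequality.

\begin{lemma}\label{lem:rearr}
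Let $K$ be odd and absolutely monotone, let $z\geq0$ be integrable, and let $g:S\to[-1,1]$ be measurable. Then
\[
\iint z(a)\,g(b)\,K(\ip ab)\leq\int z^*\,\HH K\,\dd\nu .
\]
\end{lemma}

To compare an arbitrary model with Example \ref{ex:noisy}, we need a function $K$ whose transform is $\ln q_s$ up to an additive constant. This is the Lagrange multiplier mentioned in the introduction. A second function will be needed for Hall's model. Put $h(\rho)=\frac2\pi\arcsin\rho$. By \cite[Theorem 2]{BKS}, the mean of $Y(a)$ given $a,b\in\Xi$ is a constant multiple of $(1+\rho)/(1+h(\rho))$, where $\rho=\ip ab$. The odd part of this quotient is
\begin{equation}\label{eq:J}
J(\rho)=\frac12\left(\frac{1+\rho}{1+h(\rho)}-\frac{1-\rho}{1-h(\rho)}\right)=\frac{\rho-h(\rho)}{1-h(\rho)^2},\qquad J(\pm1)=\pm\tfrac12 .
\end{equation}

\begin{theorem}\label{thm:am}
{\rm(a)} For every $d\geq2$ and $s\in[0,\infty)$, the equation $\HH K(t)=\arsinh(st)$ has an odd, absolutely monotone solution. With $\tau=s/\sqrt{1+s^2}$, it is given by
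\[
K_s(\rho)=\sum_{k\geq0}\frac{(\tau\rho)^{2k+1}}{(2k+1)\,m_{2k+1}} .
\]
{\rm(b)} The function $J$ is absolutely monotone.
\end{theorem}

\begin{example}
For $d=3$ we have $m_p=1/(p+1)$, so that $K_s(\rho)=\artanh(\tau\rho)+\tau\rho/(1-\tau^2\rho^2)$.
\end{example}

\section{Rates for qubits and singlets}\label{sec:rates}
We begin with the extremal problem for models. No symmetry of the competitors is assumed.

\begin{theorem}\label{thm:entropy}
Every model with visibility $v\in[0,1]$ satisfies $\Ent(Z)\geq I_d(v)$. Equality holds for the models of Examples \ref{ex:KS} and \ref{ex:noisy}.
\end{theorem}

Our main result is the operational form of this statement.

\begin{theorem}\label{thm:main}
For all $d\geq2$ and $v\in[0,1]$,
\[
C_d(v)=\lim_{n\to\infty}\frac{\ell_n}n=\frac{I_d(v)}{\ln2},
\]
and $\ell_n\geq n\,C_d(v)$ for every $n$. The rate remains the same if exactness is replaced by the condition $|\EE\beta_i-v\ip{a_i}{b_i}|\leq\varepsilon_n$ for all $i$ and all inputs, where $\varepsilon_n\to0$.
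\end{theorem}

\begin{corollary}\label{cor:qubit}
The noiseless qubit has the rate
\[
C_3(1)=2-\frac1{2\ln2}=1.2786\ldots .
\]
For $0<v<1$, let $\theta>0$ be the unique solution of $v=2\sinh^2\theta/(\sinh2\theta+2\theta)$. Then
\[
C_3(v)\ln2=\frac{2\theta\cosh2\theta-\sinh2\theta}{2(\sinh2\theta+2\theta)}-\ln\frac{\sinh2\theta+2\theta}{4\sinh\theta}.
\]
\end{corollary}

\begin{remark}
In \cite{MPW} the cost is the conditional entropy of $M$ given $R$, maximized over the law of Alice's inputs. Measured in bits, it does not exceed our cost, and our lower bound is proved for this entropy under uniform inputs. The two definitions therefore give the same rate.
\end{remark}

We now turn to entangled states. Modify Definition \ref{def:protocol} so that Alice also outputs signs $\alpha_1,\ldots,\alpha_n$. Require the pairs $(\alpha_i,\beta_i)$ to be independent with
\[
\EE\alpha_i=\EE\beta_i=0,\qquad\EE[\alpha_i\beta_i]=\ip{a_i}{b_i},
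\]
and denote the rate by $B_d$. Up to a change of Bob's sign, $d=3$ describes projective measurements on the singlet. Let $\psi=\Gamma'/\Gamma$, and let $\gamma=-\psi(1)$ be Euler's constant.

\begin{corollary}\label{cor:bell}
We have $B_d=C_d(1)-1$, also if only the correlators $\EE[\alpha_i\beta_i]$ are prescribed. Explicitly,
\[
B_d\ln2=\ln\frac{\sqrt\pi\,\Gamma(\frac{d+1}2)}{\Gamma(\frac d2)}-\frac{\gamma+\psi(\frac{d+1}2)}2 .
\]
In particular, $B_2=\log_2(\pi/\mathrm e)$, $B_3=1-1/(2\ln2)$, and
\[
\sup_dB_d=\lim_{d\to\infty}B_d=\frac{\ln\pi-\gamma}{2\ln2}=0.4093\ldots .
\]
\end{corollary}

The value for $d=2$ was found in \cite{MPW} by extrapolation from finitely many settings. The upper bound for general $d$ uses the biased distribution of Degorre, Laplante and Roland \cite{DLR}. By Tsirelson's theorem \cite{T}, the correlators of $\pm1$-valued observables on a finite-dimensional bipartite state are inner products of unit vectors in some $\RR^d$, and the whole sphere in each $\RR^d$ arises in this way. Hence $0.4093\ldots$ is the smallest rate that suffices for the correlators of all such states. For a single copy, Regev and Toner \cite{RT} simulate these correlators with two bits.

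\section{General measurements and measurement dependence}\label{sec:further}
Absolute monotonicity allows us to split off the linear term of $K_s$ and to apply Lemma \ref{lem:rearr} to the remainder. In this way we see that every nearly optimal model is close to a marked hemisphere.

\begin{theorem}\label{thm:stable}
Let $(Z,G)$ have visibility $1$ and $\Ent(Z)\leq I_d(1)+\varepsilon$, where $\varepsilon\geq0$. Then there is a random point $X\in S$ such that
\[
\EE\int\big|Z(a)-q_\infty(\ip aX)\big|\,\sigma(\dd a)\leq\sqrt{2\varepsilon}+2\sqrt{\big(\varepsilon+2\sqrt{2\varepsilon}\big)/m_1}.
\]
\end{theorem}

Let $d=3$ and fix unit vectors with $e_1+e_2+e_3=0$. The \emph{trine measurement} gives the outcome $j\in\{1,2,3\}$ with probability $(1+\ip a{e_j})/3$. Let $C^\triangle$ be the rate of exact simulation of the noiseless qubit when each of Bob's inputs is either a projective measurement or this trine.

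\begin{corollary}\label{cor:povm}
We have $C^\triangle>2-1/(2\ln2)$. The same strict inequality therefore holds for the rate of a qubit with arbitrary POVMs.
\end{corollary}

We do not determine the size of this gap, nor the rates for two-way communication.

Finally, Bell correlations can be produced without communication if the hidden variable is correlated with the settings. Barrett and Gisin \cite{BG} proposed to measure this dependence by mutual information. Hall \cite{H10,H11} constructed a model of the singlet with very little dependence, and Hall and Branciard \cite{HB} found the optimum for the CHSH scenario, with two settings on each side. The next theorem gives the optimum for settings drawn uniformly from the whole sphere.

\begin{theorem}\label{thm:hall}
Let $A$ and $B$ be independent and uniform on $S$. Let $\lambda$ be a random variable with values in a standard Borel space, and let $F_\lambda,G_\lambda:S\to[-1,1]$ be jointly measurable response functions with $\EE[F_\lambda(A)G_\lambda(B)\mid A,B]=\ip AB$. Then
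\[
I(A,B;\lambda)\geq\int(1+t)\ln\frac{1+t}{1+h(t)}\,\nu(\dd t),
\]
and Hall's model attains equality.
\end{theorem}

For $d=3$ the minimum is about $0.028$ bits. The theorem makes no assertion about other laws of the settings.

\section{Proofs}\label{sec:proofs}

\subsection{Proof of Proposition \ref{prop:link}}\label{sub:link}
(a) Give Alice independent uniform inputs $A_1,\ldots,A_n$ and put $\lambda=(R,M)$. Kraft's inequality, the independence of $R$ from the inputs, and the independence of the $A_i$ yield, in this order,
\[
\ell\ln2\geq H(M\mid R)\geq I(A_1,\ldots,A_n;\lambda)\geq\sum_{i=1}^nI(A_i;\lambda).
\]
Choose $i$ with $I(A_i;\lambda)\leq(\ell/n)\ln2$. Since this information is finite, the conditional law of $A_i$ given $\lambda$ has a jointly measurable $\sigma$-density $Z$, and $\Ent(Z)=I(A_i;\lambda)$.

Let $G(b)$ be the conditional mean of $\beta_i$ given $\lambda$ when Bob's $i$th input is $b$ and his other inputs are independent and uniform. For almost every $a$, the law of $\lambda$ given $A_i=a$ has the density $Z(a)$ with respect to the law of $\lambda$. Hence $\EE[Z(a)G(b)]$ is the mean of $\beta_i$ for $a_i=a$ and $b_i=b$, averaged over the other inputs. It differs from $v\ip ab$ by at most $\varepsilon$.

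(b) Put $c=\int q\log_2q\,\dd\nu\geq0$, fix $\delta>0$, and let $L=2^{n(c+\delta)}$. The required density on $S^n$ is $W(x_1,\ldots,x_n)=\prod_iq(\ip{a_i}{x_i})$. By rotation invariance,
\[
p_n=\int_{\{W>L\}}W\,\dd\sigma^{\otimes n}
\]
does not depend on the inputs. By the law of large numbers, $p_n\to0$.

Let $R$ be an infinite sequence of independent uniform points of $S^n$. Alice privately selects one of two rules. With probability $1-p_n$ she uses the acceptance probability $W\mathbf1_{\{W\leq L\}}/L$, and otherwise she uses $W\mathbf1_{\{W>L\}}/\|q\|_\infty^n$. She tests the shared points in turn and sends the index $T$ of the first accepted point. This point has exactly the density $W$. Given the rule, $T$ is geometric with mean $L/(1-p_n)$ or $\|q\|_\infty^n/p_n$, respectively. Jensen's inequality gives
\[
\EE\log_2T\leq n(c+\delta)+np_n\log_2\|q\|_\infty+1 .
\]
Elias' prefix-free code represents $T$ by at most $\log_2T+2\log_2(1+\log_2T)+1$ bits. By Jensen's inequality again, the cost is at most $n(c+\delta)+o(n)$. It remains to let $\delta$ tend to zero sufficiently slowly with $n$.

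\subsection{Proof of Lemma \ref{lem:transform}}
By uniform convergence it suffices to take $K(\rho)=\rho^{2k+1}$. Choose a plane containing $a$ and $x$, with coordinates in which $a=(1,0)$ and $x=(\cos\vartheta,\sin\vartheta)$. The projection of a uniform point $b\in S$ onto this plane is $(r\cos\varphi,r\sin\varphi)$, where $\varphi$ is uniform and independent of $r$. The substitution $y=\sin\varphi$ gives
\[
\HH K(\cos\vartheta)=\frac{\EE r^{2k+1}}\pi\int_{\vartheta-\pi/2}^{\vartheta+\pi/2}\cos^{2k+1}\varphi\,\dd\varphi
=\frac{2\,\EE r^{2k+1}}\pi\int_0^{\cos\vartheta}(1-y^2)^k\,\dd y .
\]
The constant is determined by $\HH K(1)=m_{2k+1}$ and
\[
\int_0^1(1-y^2)^k\,\dd y=\frac{4^k}{(2k+1)\binom{2k}k}.
\]

\subsection{Proof of Lemma \ref{lem:rearr}}
We use the following result of Baernstein and Taylor \cite[Theorem 2]{BT}; for the circle see also \cite{B89}. If $K$ is bounded and nondecreasing on $[-1,1]$, if $f_1,f_2\geq0$ are integrable on $S$, and if $x\in S$, then
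\begin{equation}\label{eq:BT}
\iint f_1(a)f_2(b)K(\ip ab)\leq\iint f_1^*(\ip ax)\,f_2^*(\ip bx)\,K(\ip ab).
\end{equation}
An odd, absolutely monotone function is bounded and nondecreasing.

The function $u(b)=\int z(a)K(\ip ab)\,\sigma(\dd a)$ is odd. Hence there is a Borel set $E$ with $\sigma(E)=1/2$ and $\{u>0\}\subseteq E\subseteq\{u\geq0\}$. By (\ref{eq:BT}) with $f_1=z$ and $f_2=\mathbf1_E$,
\[
\int ug\,\dd\sigma\leq\int|u|\,\dd\sigma=2\int_Eu\,\dd\sigma
\leq\iint z^*(\ip ax)\,\big(1+\sgn\ip bx\big)\,K(\ip ab).
\]
The summand $1$ contributes nothing because $K$ is odd. The other summand contributes $\int z^*\,\HH K\,\dd\nu$.

\subsection{Proof of Theorem \ref{thm:am}}
(a) The coefficients of $K_s$ are nonnegative. They are summable since $\tau<1$ and $m_p^{1/p}\to1$ as $p\to\infty$. Lemma \ref{lem:transform} and the binomial series give
\begin{align*}
\HH K_s(t)&=\int_0^t\tau\sum_{k\geq0}\binom{2k}k\left(\frac{\tau^2(1-y^2)}4\right)^k\dd y
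=\int_0^t\frac{\tau\,\dd y}{\sqrt{1-\tau^2+\tau^2y^2}}\\
&=\int_0^t\frac{s\,\dd y}{\sqrt{1+s^2y^2}}=\arsinh(st).
\end{align*}

(b) As in the proof of \cite[Theorem 3]{BKS}, we continue $\arcsin$ to
\[
D=\mathbb C\setminus\big((-\infty,-1]\cup[1,\infty)\big)
\]
and obtain the coefficients from Cauchy's formula. On $D$ we have $|\mathrm{Re}\,h|<1$, so $J$ is holomorphic and odd there. Since $1-h(z)\sim\frac2\pi\sqrt{2(1-z)}$ as $z\to1$, the function $J$ tends to $\pm1/2$ at $\pm1$. Since $|h(z)|\to\infty$ as $|z|\to\infty$, formula (\ref{eq:J}) gives $J(z)=o(|z|)$ uniformly in $D$. We may therefore deform a small circle around $0$ onto the two cuts. For odd $k\geq1$ both cuts contribute equally, and
\[
\frac{J^{(k)}(0)}{k!}=\frac2\pi\int_1^\infty\frac{\mathrm{Im}\,J(x+\mathrm i0)}{x^{k+1}}\,\dd x .
\]
Write $x=\cosh u$ with $u>0$. Then $h(x+\mathrm i0)=1+\mathrm iy$ with $y=2u/\pi$, and
\[
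\mathrm{Im}\,J(x+\mathrm i0)=\frac12\left(\frac{x-1}y-\frac{(x+1)y}{4+y^2}\right)=\frac{2(x-1)-y^2}{y(4+y^2)} .
\]
This is positive because $2(x-1)\geq u^2>y^2$. Thus all odd coefficients are positive. By monotone convergence their sum is $J(1)=1/2$.

\subsection{Proof of Theorem \ref{thm:entropy}}
Let $(Z,G)$ be any model of finite entropy and fix $s<\infty$. For each realization put
\[
w=\int Z(a)\,a\,\sigma(\dd a),\qquad\eta=\int t\,Z^*(t)\,\nu(\dd t)-|w| .
\]
Lemma \ref{lem:rearr} with $K(\rho)=\rho$ and $g=\sgn\ip w\cdot$ shows that $\eta\geq0$.

The function $K_s(\rho)-\tau\rho/m_1$ is absolutely monotone. By Theorem \ref{thm:am} and (\ref{eq:linear}), its transform is $\arsinh(st)-\tau t$. We apply Lemma \ref{lem:rearr} to it. For the linear term we use
\[
\iint Z(a)G(b)\ip ab=\int G(b)\ip wb\,\sigma(\dd b)\leq m_1|w| .
\]
Adding the two estimates, we obtain
\begin{align*}
\iint Z(a)G(b)K_s(\ip ab)&\leq\int Z^*(t)\big(\arsinh(st)-\tau t\big)\,\nu(\dd t)+\tau|w|\\
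&=\int Z^*\ln q_s\,\dd\nu+\ln N(s)-\tau\eta .
\end{align*}
Both $Z^*$ and $q_s$ are probability densities with respect to $\nu$. Hence, by Pinsker's inequality,
\[
\int Z\ln Z\,\dd\sigma=\int Z^*\ln Z^*\,\dd\nu\geq\int Z^*\ln q_s\,\dd\nu+\tfrac12\|Z^*-q_s\|_{L^1(\nu)}^2 .
\]
We combine the last two displays and take expectations:
\begin{equation}\label{eq:key}
\Ent(Z)\geq\iint\kappa(a,b)K_s(\ip ab)-\ln N(s)+\EE\Big[\tfrac12\|Z^*-q_s\|_{L^1(\nu)}^2+\tau\eta\Big].
\end{equation}

It remains to evaluate the double integral. Put $k_s=\int tK_s(t)\,\nu(\dd t)\geq0$. By symmetry, $\int\ip axK_s(\ip ab)\,\sigma(\dd a)=k_s\ip bx$. Multiplying by $\sgn\ip bx$ and integrating over $b$ gives $\int t\arsinh(st)\,\nu(\dd t)=m_1k_s$. Since $\sqrt{1+s^2t^2}\,\arsinh(st)$ is odd, (\ref{eq:I}) becomes
\begin{equation}\label{eq:Ivalue}
I_d(v(s))=\frac s{N(s)}\int t\arsinh(st)\,\nu(\dd t)-\ln N(s)=v(s)\,k_s-\ln N(s).
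\end{equation}
Suppose now that $|\kappa(a,b)-v\ip ab|\leq\varepsilon$ almost everywhere and that $v(s)\leq v$. Then the double integral in (\ref{eq:key}) is at least $v(s)k_s-\varepsilon K_s(1)$, and so
\begin{equation}\label{eq:robust}
\Ent(Z)\geq I_d(v(s))-\varepsilon K_s(1)+\EE\Big[\tfrac12\|Z^*-q_s\|_{L^1(\nu)}^2+\tau\eta\Big].
\end{equation}
Take $\varepsilon=0$. If $v<1$, choose $s$ with $v(s)=v$. If $v=1$, let $s\to\infty$ and use the continuity of $I_d$. In both cases $\Ent(Z)\geq I_d(v)$. The statement on equality is the definition (\ref{eq:I}).

\subsection{Proof of Theorem \ref{thm:main}}
Proposition \ref{prop:link}(a) and Theorem \ref{thm:entropy} give $\ell_n\ln2\geq nI_d(v)$. For protocols with errors $\varepsilon_n\to0$, Proposition \ref{prop:link}(a) and (\ref{eq:robust}) show that the rate is at least $I_d(v(s))/\ln2$ for every finite $s$ with $v(s)\leq v$. Hence it is at least $I_d(v)/\ln2$.

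Conversely, choose $s\in[0,\infty]$ with $v(s)=v$ and apply Proposition \ref{prop:link}(b) to $q_s$. Bob outputs $\beta_i=\sgn\ip{b_i}{X_i}$. These signs are independent. The odd part of $q_s$ is $vt/m_1$, so (\ref{eq:linear}) gives $\EE\beta_i=v\ip{a_i}{b_i}$. Thus $\ell_n\ln2\leq nI_d(v)+o(n)$.

\subsection{Proof of Corollaries \ref{cor:qubit} and \ref{cor:bell}}
For $d=3$ we have $m_1=1/2$ and $I_3(1)=\int_0^12t\ln(4t)\,\dd t=\ln4-\frac12$. With $s=\sinh\theta$, the substitution $st=\sinh y$ yields
\[
N(s)=\frac{\sinh2\theta+2\theta}{4\sinh\theta},\qquad
\int t\arsinh(st)\,\nu(\dd t)=\frac{2\theta\cosh2\theta-\sinh2\theta}{8\sinh^2\theta}.
\]
Corollary \ref{cor:qubit} now follows from (\ref{eq:Ivalue}) and Theorem \ref{thm:main}.

Consider a protocol which reproduces the correlators. Let Alice append her $n$ signs to the message, and let Bob output the products $\alpha_i\beta_i$. These have the means $\ip{a_i}{b_i}$. By Theorem \ref{thm:main}, the original rate is therefore at least $C_d(1)-1$.

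Conversely, apply Proposition \ref{prop:link}(b) to $q(t)=|t|/m_1$, and put $\alpha_i=\sgn\ip{a_i}{X_i}$ and $\beta_i=\sgn\ip{b_i}{X_i}$. The means vanish because $q$ is even, and the correlators are correct by (\ref{eq:linear}). Moreover,
\[
I_d(1)-\ln2=\int q\ln q\,\dd\nu=\frac{\dd}{\dd p}\ln m_p\Big|_{p=1}-\ln m_1 .
\]
This proves $B_d=C_d(1)-1$, and (\ref{eq:moments}) gives the explicit formula. The rate $B_d$ is nondecreasing in $d$, since inputs can be restricted to a subsphere. Its limit follows from $\ln\Gamma(\frac{d+1}2)-\ln\Gamma(\frac d2)-\frac12\psi(\frac{d+1}2)\to0$.

\subsection{Proof of Theorem \ref{thm:stable}}
We keep the notation $w$ and $\eta$, and put $\Delta=\|Z^*-q_\infty\|_{L^1(\nu)}$. Use (\ref{eq:robust}) with $v=1$ and no error term, and let $s\to\infty$. Since $q_s\to q_\infty$ uniformly and $\tau\to1$, we get
\begin{equation}\label{eq:deficit}
\tfrac12\,\EE\Delta^2+\EE\eta\leq\varepsilon .
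\end{equation}
Let $X=w/|w|$, or a fixed point of $S$ if $w=0$. Write $Q(a)=q_\infty(\ip aX)$.

Fix a realization. As $\sigma$ has no atoms, there is a measurable map $\phi:S\to[-1,1]$ with law $\nu$ such that $Z=Z^*\circ\phi$ almost everywhere \cite{R}. The function $\widetilde Z=q_\infty\circ\phi$ is nonnegative, has the same law as $Q$, and satisfies $\|Z-\widetilde Z\|_1=\Delta$. Furthermore, $Q(a)\geq2\ip aX/m_1$, with equality wherever $Q(a)>0$. Hence
\begin{align*}
\|\widetilde Z-Q\|_2^2=2\int Q^2\,\dd\sigma-2\int\widetilde ZQ\,\dd\sigma
&\leq\frac4{m_1}\left(\int t\,q_\infty(t)\,\nu(\dd t)-\int\widetilde Z(a)\ip aX\,\sigma(\dd a)\right)\\
&\leq\frac4{m_1}\Big((\eta+|w|+\Delta)-(|w|-\Delta)\Big).
\end{align*}
It follows that $\|Z-Q\|_1\leq\Delta+2\sqrt{(\eta+2\Delta)/m_1}$. By (\ref{eq:deficit}) we have $\EE\Delta\leq\sqrt{2\varepsilon}$ and $\EE\eta\leq\varepsilon$. Jensen's inequality completes the proof.

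\subsection{Proof of Corollary \ref{cor:povm}}
Assume that $C^\triangle\leq C_3(1)$. Fix unit vectors $e_4=-e_5$, and put $p_1=p_2=p_3=\frac13$ and $p_4=p_5=\frac12$. The construction of Section \ref{sub:link} yields models $(Z_k,G_k)$ with visibility $1$ and $\Ent(Z_k)\to I_3(1)$. In that construction, let $\xi_{k1},\xi_{k2},\xi_{k3}$ be the conditional probabilities, given $\lambda$, of Bob's outcomes in the $i$th copy when his $i$th input is the trine. Let $\xi_{k4},\xi_{k5}$ be those of the outcomes $+1,-1$ when it is $e_4$. Each of the two groups sums to one. As for $G$, exactness gives
\[
\EE[Z_k(a)\,\xi_{kj}]=p_j\big(1+\ip a{e_j}\big)\quad\text{for almost all }a,\qquad j=1,\ldots,5 .
\]

Let $X_k$ be the random point of Theorem \ref{thm:stable}, and define measures on $S$ by $\mu_{kj}(E)=\EE[\xi_{kj}\mathbf1_E(X_k)]$. Along a subsequence they converge weakly to measures $\mu_j$, and
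\begin{equation}\label{eq:consistent}
\mu_1+\mu_2+\mu_3=\mu_4+\mu_5 .
\end{equation}
By Theorem \ref{thm:stable}, the functions $a\mapsto\int4\ip ax_+\,\mu_{kj}(\dd x)$ converge in $L^1(\sigma)$ to $p_j(1+\ip a{e_j})$. Along the subsequence they also converge pointwise. By continuity,
\begin{equation}\label{eq:mu}
\int4\ip ax_+\,\mu_j(\dd x)=p_j\big(1+\ip a{e_j}\big)\qquad\text{for all }a\in S.
\end{equation}

The choice $a=-e_j$ shows that $\mu_j$ vanishes on $\{x:\ip x{e_j}<0\}$. Adding (\ref{eq:mu}) for $a$ and $-a$ gives
\[
\int|\ip ax|\,\mu_j(\dd x)=\frac{p_j}2=p_j\int|\ip ax|\,\sigma(\dd x).
\]
A finite even measure $\mu$ on $S$ is determined by the function $a\mapsto\int|\ip ax|\,\mu(\dd x)$, see \cite[Section 3.5]{S}. Hence the even part of $\mu_j$ is $p_j\sigma$. Together with the information on the support, this shows that $\mu_j$ has the $\sigma$-density $2p_j\mathbf1_{\{\ip x{e_j}>0\}}$. The right-hand side of (\ref{eq:consistent}) thus has density $1$. The density of the left-hand side takes only integer multiples of $2/3$ as values, which is a contradiction.

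\subsection{Proof of Theorem \ref{thm:hall}}
We may assume that the responses are signs. Indeed, adjoin to $\lambda$ two further independent variables $U,V$, uniform on $[-1,1]$, and use $\sgn(F_\lambda-U)$ and $\sgn(G_\lambda-V)$. This changes neither the correlators nor the mutual information.

With $\rho=\ip ab\in(-1,1)$ define
\[
W_\lambda(a,b)=\frac{1+F_\lambda(a)G_\lambda(b)\,\rho}{1+F_\lambda(a)G_\lambda(b)\,h(\rho)}=J_0(\rho)+F_\lambda(a)G_\lambda(b)\,J(\rho),
\qquad J_0(\rho)=\frac{1-\rho h(\rho)}{1-h(\rho)^2}.
\]
A direct calculation gives
\begin{equation}\label{eq:J0}
J_0+hJ=1,\qquad hJ_0+J=\rho .
\end{equation}
By Theorem \ref{thm:am}(b), Lemma \ref{lem:rearr} applies with $K=J$ and $z=1+F_\lambda$. Here $0\leq z^*\leq2$. Since $J$ is odd, and by the last statement of Lemma \ref{lem:transform},
\begin{align*}
\iint F_\lambda(a)G_\lambda(b)J(\ip ab)&\leq\int z^*\,\HH J\,\dd\nu\leq\int\sgn(t)\,\HH J(t)\,\nu(\dd t)\\
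&=\iint\sgn\ip ax\,\sgn\ip bx\,J(\ip ab)=\int hJ\,\dd\nu .
\end{align*}
In the last step we averaged over $x$ and used the arcsine law $\int\sgn\ip ax\sgn\ip bx\,\sigma(\dd x)=h(\ip ab)$. By (\ref{eq:J0}) we conclude that $\iint W_\lambda\leq1$ for every value of $\lambda$.

If $I(A,B;\lambda)$ is finite, then $(A,B)$ has a conditional density $P_\lambda$ given $\lambda$, and Jensen's inequality gives $\iint P_\lambda\ln(P_\lambda/W_\lambda)\geq0$. Given $A$ and $B$, the product $F_\lambda(A)G_\lambda(B)$ equals $\pm1$ with probability $(1\pm\ip AB)/2$. Therefore
\[
I(A,B;\lambda)\geq\EE\ln W_\lambda(A,B)=\int\sum_\pm\frac{1\pm t}2\ln\frac{1\pm t}{1\pm h(t)}\,\nu(\dd t).
\]
Both summands are bounded, and the symmetry of $\nu$ turns this into the asserted bound.

In Hall's model the hidden variable is a point $x\in S$, the responses are $F_x=G_x=\sgn\ip\cdot x$, and $x$ has the conditional $\sigma$-density $W_x(a,b)$ given the settings. By (\ref{eq:J0}) and the arcsine law, this is a probability density and the correlator is $\rho$. For these responses the calculation above gives $\iint W_x=1$. Hence $x$ is uniform and $P_x=W_x$, so equality holds.

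\begin{thebibliography}{99}
\bibitem{B89} A.~Baernstein II. Convolution and rearrangement on the circle. \emph{Complex Variables Theory Appl.} 12 (1989), 33--37.
\bibitem{BT} A.~Baernstein II and B.~A.~Taylor. Spherical rearrangements, subharmonic functions, and $*$-functions in $n$-space. \emph{Duke Math. J.} 43 (1976), 245--268.
\bibitem{BKS} F.~Ballani, Z.~Kabluchko and M.~Schlather. Random marked sets. arXiv:0903.2388.
\bibitem{BG} J.~Barrett and N.~Gisin. How much measurement independence is needed to demonstrate nonlocality? \emph{Phys. Rev. Lett.} 106 (2011), 100406.
\bibitem{BSST} C.~H.~Bennett, P.~W.~Shor, J.~A.~Smolin and A.~V.~Thapliyal. Entanglement-assisted capacity of a quantum channel and the reverse Shannon theorem. \emph{IEEE Trans. Inform. Theory} 48 (2002), 2637--2655.
\bibitem{CSB} R.~Castellano, P.~Sekatski and N.~Brunner. The cost of classically simulating quantum communication is as high as it could be. arXiv:2610.19060.
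\bibitem{CGM} N.~J.~Cerf, N.~Gisin and S.~Massar. Classical teleportation of a quantum bit. \emph{Phys. Rev. Lett.} 84 (2000), 2521--2524.
\bibitem{DLR} J.~Degorre, S.~Laplante and J.~Roland. Classical simulation of traceless binary observables on any bipartite quantum state. \emph{Phys. Rev. A} 75 (2007), 012309.
\bibitem{GSV} C.~de Gois, T.~S.~R.~Santos and C.~Vieira. Quantum communication and Bell nonlocality require infinite classical communication to simulate. arXiv:2609.04182.
\bibitem{H10} M.~J.~W.~Hall. Local deterministic model of singlet state correlations based on relaxing measurement independence. \emph{Phys. Rev. Lett.} 105 (2010), 250404.
\bibitem{H11} M.~J.~W.~Hall. Relaxed Bell inequalities and Kochen--Specker theorems. \emph{Phys. Rev. A} 84 (2011), 022102.
\bibitem{HB} M.~J.~W.~Hall and C.~Branciard. Measurement-dependence cost for Bell nonlocality: causal vs retrocausal models. arXiv:2007.11903.
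\bibitem{HMW} A.~Hansen, A.~Montina and S.~Wolf. Simple algorithm for computing the communication complexity of quantum communication processes. \emph{Phys. Rev. A} 93 (2016), 042315.
\bibitem{HJMR} P.~Harsha, R.~Jain, D.~McAllester and J.~Radhakrishnan. The communication complexity of correlation. \emph{IEEE Trans. Inform. Theory} 56 (2010), 438--449.
\bibitem{KS} S.~Kochen and E.~P.~Specker. The problem of hidden variables in quantum mechanics. \emph{J. Math. Mech.} 17 (1967), 59--87.
\bibitem{M12} A.~Montina. Epistemic view of quantum states and communication complexity of quantum channels. \emph{Phys. Rev. Lett.} 109 (2012), 110501.
\bibitem{MPW} A.~Montina, M.~Pfaffhauser and S.~Wolf. Communication complexity of channels in general probabilistic theories. \emph{Phys. Rev. Lett.} 111 (2013), 160502; arXiv:1301.4441.
\bibitem{MW14} A.~Montina and S.~Wolf. Necessary and sufficient optimality conditions for classical simulations of quantum communication processes. \emph{Phys. Rev. A} 90 (2014), 012309.
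\bibitem{MW16} A.~Montina and S.~Wolf. Information-based measure of nonlocality. \emph{New J. Phys.} 18 (2016), 013035.
\bibitem{RT} O.~Regev and B.~Toner. Simulating quantum correlations with finite communication. \emph{SIAM J. Comput.} 39 (2009), 1562--1580.
\bibitem{RTQ} M.~J.~Renner, A.~Tavakoli and M.~T.~Quintino. Classical cost of transmitting a qubit. \emph{Phys. Rev. Lett.} 130 (2023), 120801.
\bibitem{R} J.~V.~Ryff. Measure preserving transformations and rearrangements. \emph{J. Math. Anal. Appl.} 31 (1970), 449--458.
\bibitem{SK} S.~Schl\"osser and M.~Kleinmann. Bounding the classical cost of simulating quantum behaviors in the prepare-and-measure scenario. arXiv:2603.01255.
\bibitem{S} R.~Schneider. \emph{Convex Bodies: The Brunn--Minkowski Theory}, 2nd edition. Cambridge University Press, 2014.
\bibitem{TB} B.~F.~Toner and D.~Bacon. Communication cost of simulating Bell correlations. \emph{Phys. Rev. Lett.} 91 (2003), 187904.
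\bibitem{T} B.~S.~Tsirelson. Quantum analogues of the Bell inequalities. The case of two spatially separated domains. \emph{J. Soviet Math.} 36 (1987), 557--570.
\bibitem{WBO} X.~Wu, L.~P.~Barnes and A.~\"Ozg\"ur. ``The capacity of the relay channel'': solution to Cover's problem in the Gaussian case. \emph{IEEE Trans. Inform. Theory} 65 (2019), 255--275.
\end{thebibliography}

\end{document}
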